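\documentclass[11pt]{amsart}
\usepackage[right=3cm, left=3cm, top=2cm]{geometry}
\usepackage{amssymb}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\fkX}{\mathfrak{X}}
\newcommand{\cale}{\mathcal{E}}
\newcommand{\cala}{\mathcal{A}}
\newcommand{\calf}{\mathcal{F}}
\newcommand{\calu}{\mathcal{U}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\bh}{\B(\h)}
\newcommand{\uh}{\calu(\h)}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\heisen}{Heis}
\DeclareMathOperator{\Fr}{Fr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{mydef}[theorem]{Definition}
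\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Families of E$_0$-semigroups with arbitrary gauge group]{Continuous families of E$_0$-semigroups\\ with arbitrary gauge group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an arbitrary E$_0$-semigroup $\beta$, we classify the continuous families in its cocycle equivalence class by principal bundles for its gauge group. This removes the Lie group hypothesis from a theorem of Hirshberg and Markiewicz. The bundles that occur need not be locally trivial, and in type I$_\infty$ they correspond to continuous fields of Hilbert spaces. We also answer a question of the same authors by showing that a $\sigma$-weakly continuous family need not be continuous.
\end{abstract}
\maketitle

Throughout, $\h$ is a separable infinite-dimensional Hilbert space and $\beta$ is an \emph{E$_0$-semigroup} on $\bh$, that is, a point-$\sigma$-weakly continuous semigroup $\{\beta_t\}_{t\geq0}$ of unital normal $*$-endomorphisms with $\beta_0=\mathrm{id}$. Background may be found in \cite{arv-monograph}.

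Hirshberg and Markiewicz \cite{HM} classified continuous families of E$_0$-semigroups cocycle equivalent to $\beta$ by principal bundles, under the assumption that the gauge group of $\beta$ is a Lie group. This assumption already fails in type I$_\infty$, where the gauge group is not locally compact, and it can be tested only when one has information on the gauge group. We know of no later work that weakens it. Here we prove the classification for every $\beta$ (Theorem~\ref{main} and Corollary~\ref{classification}). The proof in \cite{HM} combines the slice theorem of Palais with Dold's criterion for universality. Both steps involve local triviality, which turns out to be false in general. When the gauge group is locally compact, it holds only in the Lie case (Proposition~\ref{lie}). In type I$_\infty$ we identify the invariant with a continuous field of Hilbert spaces. It follows that all such families over finite-dimensional spaces are trivializable, whereas some families over a contractible compact space are not (Theorem~\ref{Iinfty}).

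We adopt the definitions of \cite{HM}. Unitary groups carry the strong operator topology, and $C(\rr_+,\uh)$ is a Polish group in the compact-open topology. Its closed subset $C_\beta$ of \emph{cocycles} is defined by the identity $U_{t+s}=U_t\beta_t(U_s)$. Put $\cala_t=\beta_t(\bh)'$. The \emph{gauge group} is the closed subgroup
$$
G_\beta=\{Q\in C_\beta: Q_t\in\cala_t \text{ for all } t\geq0\},
$$
which acts on $C_\beta$ by right multiplication. For $U\in C_\beta$, let $\pi(U)$ be the E$_0$-semigroup $U_t\beta_t(\cdot)U_t^*$. The image $\cale_\beta$ of $\pi$ is the cocycle equivalence class of $\beta$. It is identified with $C_\beta/G_\beta$ and given the quotient topology, and we write $\Xi_\beta=(C_\beta,\pi,\cale_\beta)$.

A \emph{continuous family} over a space $\fkX$ is a continuous map $x\mapsto\alpha^x$ from $\fkX$ to $\cale_\beta$. Families $\alpha$ and $\gamma$ are \emph{equivalent} if there is a continuous map $V:\fkX\to C(\rr_+,\uh)$ such that $V^x$ is an $\alpha^x$-cocycle and $\gamma^x_t=V^x_t\alpha^x_t(\cdot)V^{x*}_t$ for all $x$ and $t$. A family equivalent to the constant family $\beta$ is \emph{trivializable}.

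A map $\alpha:\fkX\to\cale_\beta$ is \emph{$\sigma$-weakly continuous} if $(x,t)\mapsto\alpha^x_t(A)$ is $\sigma$-weakly continuous for each $A\in\bh$. It was shown in \cite{HM} that for automorphism groups this is the same as continuity, and the general case was left open. We show that the two notions differ for every other spatial E$_0$-semigroup, and for some of type III (Theorem~\ref{weak}). Our counterexamples are even continuous in norm. We do not settle this question for every semigroup of type III.

Our main tool is a map which produces cocycles from pairs of unitaries and is equivariant for the gauge group. It is a cocycle form of Skeide's method \cite{skeide} for passing from discrete to continuous time in a product system. We combine it with techniques for continuous fields due to Dixmier and Douady \cite{DD} and to Douady and dal Soglio-H\'erault \cite[Appendix C]{FD}.

\section{Preliminaries}

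We collect some facts on bundles and fix notation. All spaces are Hausdorff, and $G$ denotes a Polish group.

A \emph{principal $G$-bundle} over $\fkX$ consists of a space $P$ with a free continuous right action of $G$ and a continuous open surjection $q:P\to\fkX$ whose fibers are the orbits. We require that the function $\Delta$ defined by $p\,\Delta(p,p')=p'$ on pairs in the same orbit be continuous. As in \cite{HM} and \cite{husemoller}, local triviality is not required. A bundle is \emph{numerable} if it is trivial over the members of an open cover with a subordinate locally finite partition of unity. We will use three facts from \cite[Chapter 4]{husemoller}.
\begin{enumerate}
\item[(B1)] A continuous equivariant map $P\to P'$ of principal $G$-bundles identifies $P$ with the pullback of $P'$ along the induced map of base spaces.
\item[(B2)] The partition of unity of a numerable bundle may be taken to be countable.
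\item[(B3)] A numerable bundle over a contractible space is trivial.
\end{enumerate}

\begin{mydef}
A principal $G$-bundle is \emph{Lindel\"of} if its total space is Lindel\"of. It is \emph{admissible} if it is numerable, or if it is Lindel\"of and its base is regular.
\end{mydef}

In the second case the base is regular and Lindel\"of, hence paracompact. A locally trivial bundle over a compact space is Lindel\"of. So is any bundle whose total space is closed in the product of a compact space and a Polish space.

\begin{remark}\label{lc}
If $G$ is locally compact and $\fkX$ is compact, every principal $G$-bundle over $\fkX$ is Lindel\"of. Indeed, each point of $P$ has open neighborhoods $O'\subseteq O$ such that $\overline{q(O')}\subseteq q(O)$ and $\Delta$ maps pairs from $O$ into a compact set. Since $q$ is open, any net in $O'$ has a subnet $p_ig_i$ with $p_i\in O$ convergent and $g_i$ in that compact set, so it has a cluster point in $P$. Hence every open cover of $P$ has a finite subfamily covering $O'$. Countably many translates of finitely many such sets $O'$ cover $P$.
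\end{remark}

Let $M$ and $M'$ be separable Hilbert spaces. For a bounded operator $T:M\otimes\h\to M'\otimes\h$, we define $\beta_t(T)$ by applying $\beta_t$ to the matrix entries of $T$. This operation respects products and adjoints. We write $A$ also for $1\otimes A$, so that
\begin{equation}\label{commute}
A\beta_t(T)=\beta_t(T)A,\qquad A\in\cala_t.
\end{equation}
The predual semigroup of an E$_0$-semigroup is weakly continuous, hence strongly continuous. Consequently $(t,T)\mapsto\beta_t(T)$ is jointly strongly continuous on bounded sets. Finally, if $W$ is a cocycle on $M\otimes\h$ and $w:M\otimes\h\to\h$ is unitary, then
\begin{equation}\label{transport}
t\mapsto wW_t\beta_t(w)^*\quad\text{belongs to } C_\beta.
\end{equation}

\section{Equivariant maps on principal bundles}

The aim of this section is to map any admissible bundle equivariantly into a unitary group. When $G$ acts on the left on a space $L$, we call $f:P\to L$ \emph{equivariant} if $f(pg)=g^{-1}f(p)$. The first lemma adapts the argument of Douady and dal Soglio-H\'erault to affine actions.

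\begin{lemma}\label{selection}
Let $P$ be a principal $G$-bundle over a paracompact space, and let $G$ act continuously by affine isometries on a real or complex Hilbert space $L$. Given $p_0\in P$, $\xi_0\in L$ and $\delta>0$, there is a continuous equivariant $f:P\to L$ with $\|f(p_0)-\xi_0\|\leq7\delta$.
\end{lemma}
\begin{proof}
The oscillation of a function $f$ at $p$ is $\limsup_{p'\to p}\|f(p')-f(p)\|$. For equivariant $f$ it is constant along orbits.

Let $p\in P$ and $\xi\in L$. By continuity of $\Delta$, every sufficiently small open neighborhood $O$ of $p$ satisfies $\|g^{-1}\xi-\xi\|<\delta$ whenever $p',p'g\in O$. In each orbit meeting $O$ select a point $p'\in O$, and set $h(p'g)=g^{-1}\xi$. Then $h$ is equivariant on $OG$ and $\|h-\xi\|<\delta$ on $O$. Thus $h$ has oscillation at most $2\delta$ on $O$, and so on $OG$. Call $h$ a \emph{$(p,\xi,\delta)$-piece}.

Suppose $h_i$ are pieces with the same $\delta$, the sets $q(O_i)$ cover the base, and $\{\phi_i\}$ is a subordinate locally finite partition of unity. Then $\sum_i(\phi_i\circ q)h_i$ is equivariant and has oscillation at most $2\delta$. Let $f_0$ be such a sum in which only a $(p_0,\xi_0,\delta)$-piece contributes at $p_0$. Then $\|f_0(p_0)-\xi_0\|<\delta$.

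For each $p$, take a $(p,f_0(p),\delta/2)$-piece $h$, with $O$ so small that $\|f_0-f_0(p)\|<5\delta/2$ on $O$. Then $\|h-f_0\|<3\delta$ on $O$, hence on $OG$. Patching these pieces gives an equivariant $f_1$ with oscillation at most $\delta$ and $\|f_1-f_0\|\leq3\delta$. Iterating, we obtain $f_n$ with oscillation at most $2^{1-n}\delta$ and $\|f_{n+1}-f_n\|\leq 3\cdot2^{-n}\delta$. The uniform limit is the required map.
\end{proof}

\begin{lemma}\label{total}
Let $P$ be admissible and let $\rho$ be a continuous unitary representation of $G$ on a separable space $L$. There are continuous equivariant maps $f_j:P\to L$, $j\in\nn$, with $\|f_j\|\leq1$, whose values at each point of $P$ span a dense subspace.
\end{lemma}
\begin{proof}
Let $(\xi_k)$ be dense in $L$. Suppose first that $P$ is Lindel\"of with regular base. For fixed $k$ and $m$, the open sets $\{p:\|f(p)-\xi_k\|<1/m\}$, with $f$ continuous and equivariant, cover $P$ by Lemma~\ref{selection}. We choose a countable subcover for each $k,m$ and collect the corresponding maps.

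If $P$ is numerable, take a countable partition $\{\phi_i\}$ as in (B2). Over $\{\phi_i>0\}$ there is a continuous $G$-valued map $\tau_i$ with $\tau_i(pg)=\tau_i(p)g$. We use the maps $\phi_i(q(p))\rho(\tau_i(p))^{-1}\xi_k$, extended by zero.

In both cases we finish by replacing each $f$ with $f/(1+\|f\|)$.
\end{proof}

The next proof is the stabilization argument for continuous fields; see \cite{DD} and \cite{MP}.

\begin{prop}\label{unitary}
With $P$ and $\rho$ as in Lemma~\ref{total} and $L\neq0$, there is a continuous map $v:P\to\calu(\ell^2\otimes L)$ such that $v(pg)=v(p)(1\otimes\rho(g))$.
\end{prop}
\begin{proof}
Decompose the representation $\ell^2\otimes L$ as $\bigoplus_{n\geq1}L_n$, where each $L_n$ is a countably infinite sum of copies of $L$. The map $p\mapsto(2^{-j}f_j(p))_j$ vanishes nowhere. After normalization it gives continuous equivariant maps $a_n:P\to L_n$ of norm one.

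Consider the countably many maps obtained by placing some $f_j$ in one of the copies of $L$. List them, together with $0$, in a sequence $(b_n)$ so that each occurs infinitely often and $b_n$ takes values in $L_1\oplus\dots\oplus L_{n-1}$. For each $p$, the vectors $b_n(p)+a_n(p)/n$ are linearly independent. Their closed span contains every $b_n(p)$, so it is the whole space. The Gram--Schmidt process now yields continuous equivariant maps $e_n$ whose values at each point form an orthonormal basis. Let $v(p)$ send $e_n(p)$ to the $n$th vector of a fixed orthonormal basis. Then $v$ has the stated transformation law, and it is continuous because $v^*$ is.
\end{proof}

\section{Continuous families of E$_0$-semigroups}

For a continuous family $\alpha$ over $\fkX$, let
$$
P_\alpha=\{(x,U)\in\fkX\times C_\beta:\pi(U)=\alpha^x\}
$$
be the pullback of $\Xi_\beta$. The following lemma repeats arguments from \cite[Section 3]{HM}, in a form that avoids local triviality.

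\begin{lemma}\label{basic}
The bundle $\Xi_\beta$ is an admissible principal $G_\beta$-bundle with metrizable base. Two continuous families $\alpha$ and $\gamma$ over $\fkX$ are equivalent if and only if $P_\alpha\cong P_\gamma$.
\end{lemma}
\begin{proof}
The map $\pi$ is open, being an orbit map, and $\Delta(U,V)=U^*V$ is continuous. The total space is Polish. The base is a subspace of the coset space $C(\rr_+,\uh)/G_\beta$, which is metrizable since $G_\beta$ is closed.

If $V$ implements an equivalence, then $(x,U)\mapsto(x,V^xU)$ is an isomorphism $P_\alpha\to P_\gamma$. Conversely, let $(x,U)\mapsto(x,j(x,U))$ be an isomorphism. The continuous map $(x,U)\mapsto j(x,U)U^*$ is constant on orbits. Since $P_\alpha\to\fkX$ is open, it descends to a continuous map $x\mapsto V^x$. Suppressing $x$ and writing $U'=j(x,U)$, we have
$$
V_t\alpha_t(V_s)=U'_t\beta_t(U'_sU_s^*)U_t^*=V_{t+s},\qquad V_t\alpha_t(A)V_t^*=U_t'\beta_t(A)U_t'^*=\gamma_t(A).\qedhere
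$$
\end{proof}

We now construct cocycles from pairs of unitaries. Put $\K=\ell^2\otimes\h$ and $\LL=L^2([0,1),\K)$, and let
$$
Y=\calu(\K)\times\calu(\LL,\h),
$$
where the second factor is the space of unitaries $\LL\to\h$ with the strong topology. For $v\in\calu(\K)$ set $v_0=1$ and $v_n=v\beta_1(v)\cdots\beta_{n-1}(v)$, so that $v_{n+m}=v_n\beta_n(v_m)$. Given $t\geq0$ and $r\in[0,1)$, there are a unique integer $n\geq0$ and a unique $s\in[0,1)$ with
\begin{equation}\label{clock}
t+s=r+n,
\end{equation}
and $n\leq t+1$. For $f\in\LL$ and $(v,w)\in Y$ define
$$
(W_t(v)f)(r)=\beta_r(v_n)f(s),\qquad \Phi(v,w)_t=wW_t(v)\beta_t(w)^*.
$$

For use in the last section, we record the behavior of $\Phi$ under approximate gauge transformations as well as exact ones.

\begin{mydef}
Let $\epsilon\geq0$. An \emph{$\epsilon$-local cocycle} is an element $\theta\in C(\rr_+,\uh)$ such that $\theta_0=1$, $\theta_t\in\cala_t$ and $\|\theta_{t+s}-\theta_t\beta_t(\theta_s)\|\leq\epsilon$ for all $s,t\geq0$. We let $M_\theta$ be the unitary on $\LL$ given by $(M_\theta f)(r)=\theta_rf(r)$.
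\end{mydef}

\begin{prop}\label{induction}
The map $\Phi:Y\to C_\beta$ is well defined and continuous. For every $\epsilon$-local cocycle $\theta$,
\begin{equation}\label{almost}
\|\Phi(v\theta_1,wM_\theta)_t-\Phi(v,w)_t\,\theta_t\|\leq(t+3)\epsilon.
\end{equation}
In particular, $\Phi$ is equivariant for the action $(v,w)\cdot Q=(vQ_1,wM_Q)$ of $G_\beta$ on $Y$.
\end{prop}
\begin{proof}
The unitary $W_t(v)$ is rotation by $t$ modulo $1$, followed by multiplication by $r\mapsto\beta_r(v_n)$. For fixed $r$, the latter operator is strongly continuous in $(t,v)$ wherever $t-r\notin\zz$. By dominated convergence, $(t,v)\mapsto W_t(v)$ is strongly continuous. If $t+s=r+n$ and $t'+s'=s+n'$ as in \eqref{clock}, then $t+t'+s'=r+n+n'$ and
$$
\big(W_t(v)\beta_t(W_{t'}(v))f\big)(r)=\beta_r(v_n)\beta_{t+s}(v_{n'})f(s')=\beta_r(v_{n+n'})f(s').
$$
Thus $W(v)$ is a cocycle. The first assertion follows from \eqref{transport} and the joint continuity of $(t,w)\mapsto\beta_t(w)$.

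By \eqref{commute}, $v_n\theta_n\beta_n(v\theta_1)=v_{n+1}\theta_n\beta_n(\theta_1)$. Induction therefore gives $\|(v\theta_1)_n-v_n\theta_n\|\leq n\epsilon$. With $n$ and $s$ as in \eqref{clock}, we have
$$
\theta_r\beta_r((v\theta_1)_n)\approx\beta_r(v_n)\theta_r\beta_r(\theta_n)\approx\beta_r(v_n)\theta_{t+s}\approx\beta_r(v_n)\theta_t\beta_t(\theta_s),
$$
where the errors in norm are at most $n\epsilon$, $\epsilon$ and $\epsilon$. Hence
$$
\|M_\theta W_t(v\theta_1)-W_t(v)\theta_t\beta_t(M_\theta)\|\leq(t+3)\epsilon.
$$
Multiplying by $w$ on the left and by $\beta_t(wM_\theta)^*$ on the right, and using \eqref{commute} again, we obtain \eqref{almost}. The last assertion is the case $\epsilon=0$.
\end{proof}

We can now prove the main theorem. It gives both defining properties of a universal bundle \cite[Definition 1.3]{HM}, for a class of bundles larger than the numerable ones.

\begin{theorem}\label{main}
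Let $\beta$ be any E$_0$-semigroup on $\bh$.
\begin{enumerate}
\item Every admissible principal $G_\beta$-bundle over a space $\fkX$ is isomorphic to $P_\alpha$ for some continuous family $\alpha:\fkX\to\cale_\beta$.
\item If $P_\alpha\cong P_\gamma$, then $\alpha$ and $\gamma$ are equivalent, and they are homotopic as maps into $\cale_\beta$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $P$ be admissible. The maps $Q\mapsto Q_1$ and $Q\mapsto M_Q$ are continuous unitary representations of $G_\beta$ on $\ell^2\otimes\h$ and on $\LL=\ell^2\otimes L^2([0,1),\h)$, acting trivially on the factor $\ell^2$. Apply Proposition~\ref{unitary} to each of them, and compose the second of the resulting maps with a fixed unitary $\LL\to\h$. This gives a continuous equivariant map $P\to Y$. Its composition with $\Phi$ is a continuous equivariant map $P\to C_\beta$, and (1) follows from (B1).

The equivalence in (2) is part of Lemma~\ref{basic}. For the homotopy, identify $\h$ with $L^2[0,1]$. Let $a_\lambda$ and $b_\lambda$ be the isometries onto $L^2[\lambda,1]$ and $L^2[0,\lambda]$ given by increasing affine changes of variable, with $a_1=b_0=0$. For $U,V\in C_\beta$ put
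$$
\Gamma(\lambda,U,V)_t=a_\lambda U_t\beta_t(a_\lambda^*)+b_\lambda V_t\beta_t(b_\lambda^*).
$$
This is $U$ for $\lambda=0$ and $V$ for $\lambda=1$. For the other values of $\lambda$ it is a cocycle, by \eqref{transport} applied to $U\oplus V$. The adjoints $a_\lambda^*$ and $b_\lambda^*$ are strongly continuous on $[0,1]$, while $a_\lambda$ and $b_\lambda$ are strongly continuous on $[0,1)$ and $(0,1]$ respectively. As $a_1^*=b_0^*=0$, it follows that $\Gamma$ is continuous. By \eqref{commute}, $\Gamma(\lambda,UQ,VQ)=\Gamma(\lambda,U,V)Q$ for $Q\in G_\beta$. Thus, if $j$ is as in the proof of Lemma~\ref{basic}, the map $\pi(\Gamma(\lambda,U,j(x,U)))$ descends from $[0,1]\times P_\alpha$ to a homotopy from $\alpha$ to $\gamma$.
\end{proof}

\begin{cor}\label{classification}
Let $\beta$ be any E$_0$-semigroup, and let $\fkX$ be compact Hausdorff or separable metrizable. Then $\alpha\mapsto P_\alpha$ induces a bijection from the equivalence classes of continuous families $\fkX\to\cale_\beta$ onto the isomorphism classes of Lindel\"of principal $G_\beta$-bundles over $\fkX$. The trivializable families correspond to the trivial bundle.
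\end{cor}
\begin{proof}
The space $P_\alpha$ is closed in $\fkX\times C_\beta$, so it is Lindel\"of. The rest is Lemma~\ref{basic} and Theorem~\ref{main}.
\end{proof}

For compact $\fkX$ and locally compact $G_\beta$, all principal bundles occur, by Remark~\ref{lc}. If $G_\beta$ is a Lie group, then $\Xi_\beta$ is locally trivial by the theorem of Palais \cite{palais}, and we recover \cite[Theorem 3.5 and Corollary 3.6]{HM}. The next result is a converse. For compact groups, related characterizations of Lie groups by local triviality appear in \cite{chirvasitu}.

\begin{prop}\label{lie}
If $\Xi_\beta$ is locally trivial, then $G_\beta$ is locally contractible. If $G_\beta$ is locally compact, then $\Xi_\beta$ is locally trivial if and only if $G_\beta$ is a Lie group.
\end{prop}
\begin{proof}
We first recall why $\uh$, and hence $Y$, is locally contractible. For a finite-dimensional $F\subseteq\h$, restriction from $\uh$ to the Hilbert manifold of isometries $F\to\h$ has continuous local sections. So the identity has a basis of neighborhoods of the form $O\times\calu(F^\perp)$ with $O$ contractible, and $\calu(F^\perp)$ is contractible by \cite{DD}.

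Fix $y\in Y$. Local triviality gives an invariant open set $O\ni\Phi(y)$ and a continuous map $\tau:O\to G_\beta$ with $\tau(\Phi(y)Q)=Q$ for all $Q$. Then $\tau\circ\Phi$ is a left inverse of $Q\mapsto y\cdot Q$. Thus $G_\beta$ is a retract of the open set $\Phi^{-1}(O)$, so it is locally contractible. In particular its identity component is open. A connected, locally compact, locally contractible group is a Lie group \cite{HK}, and the second assertion follows.
\end{proof}

We turn to type I$_\infty$. By Arveson's computation \cite{arv-analogues}, the gauge group is then $N\rtimes\calu(\ell^2)$, where $N=\heisen(\ell^2)$. As a space it is $\rr\times\ell^2\times\calu(\ell^2)$, and the product is
$$
(c,\xi,u)(c',\xi',u')=(c+c'+\operatorname{Im}\ip{\xi}{u\xi'},\ \xi+u\xi',\ uu').
$$

By a \emph{field} over a compact space $\fkX$ we mean a countably generated continuous field of Hilbert spaces all of whose fibers are infinite-dimensional. Two results of \cite{DD} will be used. First, every field has the form $\calf_x=e(x)\ell^2$ for a strongly continuous family of projections $e(x)$. Second, every field over a space of finite covering dimension is trivial.

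\begin{theorem}\label{Iinfty}
Let $\beta$ be of type I$_\infty$ and let $\fkX$ be compact Hausdorff. Equivalence classes of continuous families $\fkX\to\cale_\beta$ correspond bijectively to isomorphism classes of fields over $\fkX$, with the trivializable families corresponding to the trivial field. Moreover:
\begin{enumerate}
\item if $\fkX$ has finite covering dimension, every continuous family over $\fkX$ is trivializable;
\item there is a non-trivializable continuous family over the closed unit ball $B$ of $\ell^2$ with its weak topology. Hence $\Xi_\beta$ is not locally trivial, and homotopic families need not be equivalent.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $P$ be a principal $G_\beta$-bundle over $\fkX$. The group acts on $\ell^2$ by $\xi'\mapsto\xi+u\xi'$, and the stabilizer of $0$ is $\rr\times\calu(\ell^2)$. Lemma~\ref{selection} gives a continuous equivariant map $f:P\to\ell^2$. Put $P_1=f^{-1}(0)$. Since $p\cdot(0,f(p),1)\in P_1$, the map $(p,\xi)\mapsto p\cdot(0,\xi,1)$ is a homeomorphism $P_1\times\ell^2\to P$. In particular $P_1\to\fkX$ is open, and $P_1$ is a principal $\rr\times\calu(\ell^2)$-bundle.

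Repeating this with the translation action on $\rr$, we find a closed principal $\calu(\ell^2)$-subbundle $P_0$ for which multiplication $P_0\times N\to P$ is a homeomorphism. Thus $P_0\cong P/N$, and $P$ is recovered as $P_0\times N$ with the action
$$
(p,n)\cdot(n'u)=(pu,\,u^{-1}nn'u),\qquad n'\in N,\ u\in\calu(\ell^2).
$$
Conversely, this formula turns any principal $\calu(\ell^2)$-bundle into a principal $G_\beta$-bundle. If $P$ is Lindel\"of, so is $P_0$.

Given a field $\calf_x=e(x)\ell^2$, let
$$
\Fr(\calf)=\{(x,V):V\in\B(\ell^2),\ V^*V=1,\ VV^*=e(x)\},
$$
with the $*$-strong topology on $V$. On this set it agrees with the strong topology, since $\|V^*\xi\|=\|e(x)\xi\|$. It is also the weakest topology making $x$ and $V^*s(x)$ continuous for every continuous section $s$, so it depends only on $\calf$. The projection to $\fkX$ is open. Indeed, given $(x_0,V_0)$ and $x$ near $x_0$, we can apply $e(x)$ to finitely many columns of $V_0$, orthonormalize, and complete to a basis of $\calf_x$. Hence $\Fr(\calf)$ is a principal $\calu(\ell^2)$-bundle. The space $\Fr(\calf)\times N$ is closed in the product of $\fkX$ with a Polish space, so it is Lindel\"of.

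In the other direction, let $P_0$ be a Lindel\"of principal $\calu(\ell^2)$-bundle. The continuous equivariant maps $P_0\to\ell^2$ are the sections of a continuous field $\calf$. By Lemma~\ref{total}, this field is countably generated, and evaluation at $p$ is a unitary from $\calf_{q(p)}$ onto $\ell^2$. The inverses of these unitaries define a continuous equivariant map $P_0\to\Fr(\calf)$, which is an isomorphism by (B1). The field attached to $\Fr(\calf)$ is $\calf$ again, since an equivariant map $f$ descends to the continuous section $x\mapsto Vf(x,V)$. Corollary~\ref{classification} now gives the bijection, and (1) follows.

For (2) we recall an example from \cite{DD}. The Hilbert seminorms
$$
\|\xi\|_x^2=\|\xi\|^2-|\ip{\xi}{x}|^2,\qquad \xi\in\ell^2,\ x\in B,
$$
define a field over $B$. Suppose it had a nowhere vanishing section. By uniform approximation, there would be a continuous map $s$ from $B$ to a finite-dimensional subspace $F\subseteq\ell^2$ with $\|s(x)\|_x>0$ for all $x$. By Brouwer's theorem, $s/\|s\|$ has a fixed point $x\in B\cap F$. At this point $\|s(x)\|_x=0$, a contradiction. So the field is not trivial, and neither is the corresponding bundle $P_\alpha$. Since $B$ is compact and contractible, (B3) shows that $P_\alpha$, and hence $\Xi_\beta$, is not locally trivial. Finally, $\alpha$ is homotopic to a constant family, and constant families are trivializable.
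\end{proof}

\section{$\sigma$-weakly continuous families}

By Proposition~\ref{induction}, an approximate local cocycle gives rise to a small perturbation of an E$_0$-semigroup. In this section we construct approximate local cocycles which stay at a fixed distance from the gauge group.

Let $\sigma$ be an E$_0$-semigroup on $\B(\h_2)$. Its product system consists of the Hilbert spaces
$$
E_t=\{x\in\B(\h_2):\sigma_t(A)x=xA\text{ for all }A\},\qquad \ip{x}{y}1=y^*x.
$$
Multiplication defines unitaries $E_s\otimes E_t\to E_{s+t}$ and $E_t\otimes\h_2\to\h_2$, and the second identifies $\sigma_t(\B(\h_2))'$ with $\B(E_t)$; see \cite{arv-monograph}. We assume that $\sigma$ is \emph{spatial}, meaning that there is a strongly continuous semigroup of isometries $u_t\in E_t$. We also assume that $\sigma$ does not consist of automorphisms, so that $E_t\neq\cc u_t$ for all $t>0$.

We write $\beta=\gamma\otimes\sigma$ on $\h=\h_1\otimes\h_2$, where $\gamma$ is an arbitrary E$_0$-semigroup on $\B(\h_1)$. The case $\h_1=\cc$ is allowed.

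The first lemma produces highly entangled vectors which vary slowly under translation. The idea of locating the part of a vector that is orthogonal to a unit comes from the random set theory of Tsirelson and Liebscher; see \cite{liebscher}.

\begin{lemma}\label{pairs}
For $r>0$ and $D\in\nn$ there is a unit vector $\eta\in E_r$, orthogonal to $u_r$, such that
\begin{enumerate}
\item the Schmidt coefficients of $\eta$ in $E_{r/2}\otimes E_{r/2}$ are at most $D^{-1/2}$;
\item $c(s):=\ip{u_s\eta}{\eta u_s}$ is real and $c(s)\geq(1-8s/r)_+^2$ for all $s\geq0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $E_\infty$ be the inductive limit of the spaces $E_t$ under the maps $x\mapsto xu_s$, and let $\Omega$ be the common image of the $u_t$. The maps $S_sx=u_sx$ form a semigroup of isometries on $E_\infty$. It is strongly continuous, because $\ip{S_sx}{y}1=u_s^*y^*u_sx$ for $x,y\in E_t$. Both $S_s$ and $S_s^*$ fix $\Omega$, and $S_s^*E_t\subseteq E_{(t-s)_+}$, where $E_0=\cc\Omega$.

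Put $a=r/8$, and let $Z\neq0$ be the closed span of the vectors $S_sx$ with $s\geq0$ and $x\in E_a\ominus\cc\Omega$. The inclusion above shows that $Z$ reduces $S$ and that $S_s^*\to0$ strongly on $Z$. By Cooper's theorem \cite{cooper}, such a semigroup is a multiple of the right shift on $L^2(\rr_+)$, which we also denote by $S$. So there is an isometry $J:L^2(\rr_+)\to Z$ intertwining both $S_s$ and $S_s^*$.

If $f\in L^2[0,a]$, then $Jf\in(1-S_aS_a^*)Z$. For $x\in E_a$, the vector $(1-S_aS_a^*)S_sx$ vanishes when $s\geq a$ and lies in $E_{2a}$ when $s<a$. Hence $JL^2[0,a]\subseteq E_{2a}\ominus\cc u_{2a}$.

Let $f_k(y)=a^{-1/2}e^{2\pi iky/a}$ on $[0,a]$, let $x_k=Jf_k\in E_{2a}$, and define
$$
\eta=D^{-1/2}\sum_{k=1}^D(x_ku_{2a})(x_{-k}u_{2a})\in E_r.
$$
This is a Schmidt decomposition, which proves (1), and clearly $\eta\perp u_r$. For $s\geq2a$ we have $c(s)=0$, since $x_k\perp u_{2a}$. For $s\leq2a$, write
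$$
u_s\eta=D^{-1/2}\sum_k(u_sx_ku_{2a-s})(u_sx_{-k}u_{2a})\in E_{4a}\otimes E_{4a+s}.
$$
Since $f_{-k}=\overline{f_k}$, we get
$$
c(s)=\frac1D\sum_{k,l=1}^D\ip{S_sf_k}{f_l}\ip{S_sf_{-k}}{f_{-l}}=\frac1D\sum_{k,l=1}^D|\ip{S_sf_k}{f_l}|^2.
$$
Each diagonal term equals $(1-s/a)_+^2$, and (2) follows.
\end{proof}

For a self-adjoint $h\in\cala_r$ put
$$
T_t=\int_0^{(t-r)_+}\beta_y(h)\,dy\in\cala_t,\qquad \theta(h,r)_t=e^{iT_t}.
$$
The operators $T_t$ and $\beta_t(T_s)$ commute. The difference $T_{t+s}-T_t-\beta_t(T_s)$ is the integral of $\beta_y(h)$ over a set of measure
$$
(t+s-r)_+-(t-r)_+-(s-r)_+\leq r.
$$
Therefore $\theta(h,r)$ is an $\epsilon$-local cocycle with $\epsilon=r\|h\|$.

Fix unit vectors $\xi\in\h_1$ and $\chi\in\h_2$, and let $\zeta=\xi\otimes u_1\chi$.

\begin{lemma}\label{far}
For every $\epsilon>0$ there are $r>0$ and a self-adjoint $h\in\cala_r$ with $r\|h\|\leq\epsilon$ such that $\theta=\theta(h,r)$ satisfies
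$$
\|\theta_1Q_1\zeta-\zeta\|\geq1/400\qquad\text{for all }Q\in G_\beta.
$$
\end{lemma}
\begin{proof}
Fix $r\leq\min(1/8,\epsilon^2)$, and take $\eta$ from Lemma~\ref{pairs}, with $D$ to be chosen later. Put
$$
k=r^{-1/2}(\eta u_r^*+u_r\eta^*),\qquad h=\tfrac1{20}(1\otimes k).
$$
Then $\|k\|=r^{-1/2}$, so $r\|h\|\leq\epsilon$. For $0\leq s\leq1-r$, left multiplication by $k_s=\sigma_s(k)$ acts on $E_1=E_s\otimes E_r\otimes E_{1-r-s}$ through the middle factor. Let
$$
K=\int_0^{1-r}k_s\,ds,\qquad\psi=Ku_1=r^{-1/2}\int_0^{1-r}u_s\eta u_{1-r-s}\,ds.
$$
Then $\psi\perp u_1$, and Lemma~\ref{pairs}(2) gives
$$
\|\psi\|^2=\frac2r\int_0^{1-r}(1-r-s)c(s)\,ds\geq\frac1r\int_0^{r/8}(1-8s/r)^2\,ds=\frac1{24}.
$$
In particular $\|\psi\|\geq1/5$.

Next, $\|K^2u_1\|^2$ is the integral of $\ip{k_{s_1}k_{s_2}k_{s_3}k_{s_4}u_1}{u_1}$ over $[0,1-r]^4$. The vector $u_1$ is a product vector and $\ip{ku_r}{u_r}=0$. So the integrand vanishes if some $s_i$ is at distance at least $r$ from the other three. Otherwise, either the four points split into two pairs, each at distance less than $r$, or one of them is within $r$ of all the others. These configurations have measure at most $3(2r)^2+4(2r)^3\leq16r^2$, and the integrand is bounded by $r^{-2}$. Hence $\|K^2u_1\|\leq4$, and Taylor's formula gives
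$$
\|e^{-iK/20}u_1-u_1+i\psi/20\|\leq\tfrac12\cdot\tfrac{4}{400}=\tfrac1{200}.
$$
Put $\Psi=\xi\otimes\psi\chi$. Since $\theta_1^*\zeta=\xi\otimes(e^{-iK/20}u_1)\chi$, we conclude that
\begin{equation}\label{lower}
|\ip{\theta_1^*\zeta}{\Psi}|\geq\Big(\frac{\|\psi\|}{20}-\frac1{200}\Big)\|\psi\|\geq\frac{\|\Psi\|}{200}.
\end{equation}
These estimates hold for every $D$.

We claim that, for our fixed $r$,
\begin{equation}\label{upper}
\sup_{Q\in G_\beta}|\ip{Q_1\zeta}{\Psi}|\to0\qquad\text{as }D\to\infty.
\end{equation}
Fix $s\in[0,1-r]$ and put $t=s+r/2$. The type I factor $\cala_t$ splits $\h$ as a tensor product, and $Q_1=Q_t\beta_t(Q_{1-t})$ is a product unitary for this splitting. So $Q_1\zeta$ has the same Schmidt coefficients $\lambda_1\geq\lambda_2\geq\dots$ as $\zeta$. The Schmidt coefficients of the unit vector $\xi\otimes u_s\eta u_{1-r-s}\chi$ are products of those of $\xi$ and those of $\eta$, so they are at most $D^{-1/2}$. Truncating the Schmidt decomposition of $Q_1\zeta$ after $m$ terms, we find
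$$
|\ip{Q_1\zeta}{\xi\otimes u_s\eta u_{1-r-s}\chi}|\leq\Big(\frac mD\Big)^{1/2}+\Big(\sum_{j>m}\lambda_j^2\Big)^{1/2}
$$
for all $m$ and $Q$. Thus the left side tends to zero as $D\to\infty$, even if $Q$ varies with $D$. It is bounded by $1$, so integration in $s$ and dominated convergence give \eqref{upper}.

Choose $D$ so that the supremum in \eqref{upper} is at most $1/2000\leq\|\Psi\|/400$. Together with \eqref{lower}, this yields $\|Q_1\zeta-\theta_1^*\zeta\|\geq1/400$ for all $Q$.
\end{proof}

\begin{theorem}\label{weak}
Suppose that $\beta$ is cocycle conjugate to $\gamma\otimes\sigma$, where $\sigma$ is spatial and does not consist of automorphisms. Then there is a map $\alpha:[0,1]\to\cale_\beta$ such that $x\mapsto\alpha_t^x$ is continuous in the norm of bounded maps on $\bh$, uniformly for $t$ in bounded sets, but $\alpha$ is not a continuous family. In particular, $\alpha$ is $\sigma$-weakly continuous and not continuous.
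\end{theorem}
\begin{proof}
If $\beta'=\pi(V)$, then $U\mapsto UV$ is a homeomorphism $C_{\beta'}\to C_\beta$ compatible with the quotient maps. So the topology of $\cale_\beta$ depends only on the class of $\beta$, and after a conjugation we may assume $\beta=\gamma\otimes\sigma$.

Let $h_n$ and $r_n$ be given by Lemma~\ref{far} with $\epsilon=1/n$. Choose a continuous $\phi:(0,1]\to[0,1]$ which vanishes at the points $1/n$ and equals $1$ at the midpoint $x_n$ of each interval $I_n=[1/(n+1),1/n]$. Put $\theta^x=\theta(\phi(x)h_n,r_n)$ for $x\in I_n$, and $\theta^0=1$. Fix a unitary $w:\LL\to\h$, and define
$$
U^x=\Phi(\theta^x_1,wM_{\theta^x}),\qquad\alpha^x=\pi(U^x).
$$

The definition of $\Phi$ shows that
$$
\|\Phi(v,w)_t-\Phi(v',w')_t\|\leq(t+1)\|v-v'\|+2\|w-w'\|.
$$
So $x\mapsto U^x_t$ is norm continuous on $(0,1]$, uniformly for bounded $t$. For $x\in I_n$, \eqref{almost} gives
\begin{equation}\label{close}
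\|U^x_t-U^0_t\theta^x_t\|\leq(t+3)/n.
\end{equation}
Since $\theta^x_t\in\cala_t$, it follows that $\|\alpha^x_t-\alpha^0_t\|\leq2(t+3)/n$. This proves norm continuity on all of $[0,1]$. As each $\alpha^x$ is an E$_0$-semigroup, the family is $\sigma$-weakly continuous.

Suppose that $\alpha^{x_n}\to\alpha^0$ in $\cale_\beta$. Since $\pi$ is open and $C_\beta$ is metrizable, there are $Q^n\in G_\beta$ with $U^{x_n}Q^n\to U^0$. By \eqref{close}, $\theta^{x_n}_1Q^n_1\zeta\to\zeta$, which contradicts Lemma~\ref{far}.
\end{proof}

Taking $\h_1=\cc$, and using \cite[Remark 2.6]{HM} for the converse, we obtain a complete answer in the spatial case.

\begin{cor}
Let $\beta$ be spatial. Every $\sigma$-weakly continuous family in $\cale_\beta$ over a compact Hausdorff space is continuous if and only if $\beta$ consists of automorphisms.
\end{cor}

Theorem~\ref{weak} also covers the type III semigroups obtained by taking $\gamma$ of type III. Our proof uses the unit of $\sigma$ in an essential way. We do not know whether the two notions of continuity can agree for a type III semigroup that has no such tensor factor.

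\end{document}
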